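\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\dK}{d_{\mathbb K}}
\newcommand{\n}{\overline n}
\newcommand{\m}{\overline m}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem~\ref{ThmSzlenk}}
\newtheorem*{TB}{Theorem~\ref{ThmOptimal}}
\newtheorem*{TC}{Theorem~\ref{ThmQp}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
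\numberwithin{equation}{section}

\title[Interlaced graphs and the Szlenk index]{On Kalton's interlaced graphs and the Szlenk index: short proofs and an explicit embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braga, Lancien, Petitjean and Proch\'azka proved that a dual space $X^*$ can contain Kalton's interlaced graphs equi-coarse Lipschitzly only if $\Sz(X)>\omega$, and that the value $\Sz(X)=\omega^2$ occurs with $X^*$ separable. We give short self-contained proofs of both statements, and of their theorem on property $\Q_p$. The obstruction is obtained without Ramsey's theorem or separable reduction. The example is obtained without Lipschitz free spaces: $X$ is a $c_0$-sum of renormings of $c_0$, and a finite set is sent to a sequence of multiples of its indicator function.
\end{abstract}

\maketitle

\section{Introduction}

In 2007, N.~Kalton \cite{Kalton2007} used the interlaced graphs $([\N]^k,\dK)_k$ to show that no reflexive space coarsely contains $c_0$ (see Section~\ref{SectionPrel} for definitions). His argument runs on compactness, so it is natural to try it in dual spaces. This leads to the following question.

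\begin{problem}\label{Prob}
How small can the Szlenk index of $X$ be if the interlaced graphs equi-coarse Lipschitz embed into $X^*$?
\end{problem}

B.~M.~Braga, G.~Lancien, C.~Petitjean and A.~Proch\'azka showed that the answer is $\omega^2$. This is the central result of \cite{BLPP}, and our purpose is to give it a simpler proof. It has two halves, the first of which is \cite[Theorem 4.3]{BLPP}.

\begin{TA}
Every Banach space $X$ such that $([\N]^k,\dK)_k$ equi-coarse Lipschitz embeds into $X^*$ satisfies $\Sz(X)>\omega$.
\end{TA}

The proof in \cite{BLPP} first reduces to separable spaces and to Lipschitz embeddings. It then extracts a weak$^*$-null tree, applies Ramsey's theorem to stabilize the norms on each level, applies it again to separate interlaced branches, and reads off a nonempty Szlenk derived set from the resulting tree. We proceed in the opposite order. The Szlenk derivation provides, in advance, a weak$^*$ neighborhood of each point of $B_{X^*}$, and a single induction chooses integers which respect these neighborhoods (Lemma~\ref{LemmaChain}). Nothing has to be stabilized. Another choice of neighborhoods gives the quantitative companion \cite[Theorem 3.3]{BLPP}.

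\begin{TC}
Let $p\in(1,\infty]$ and $q\in[1,\infty)$ be conjugate. Every dual space with an equivalent $q$-AUC$^*$ dual norm has property $\Q_p$.
\end{TC}

The second half of the answer to Problem~\ref{Prob} is \cite[Theorem 5.3]{BLPP}, which we obtain in the following form.

\begin{TB}
There is a Banach space $Y$, with $Y^*$ separable and $\Sz(Y)=\omega^2$, such that $([\N]^{<\omega},\dK)$ Lipschitz embeds into $Y^*$ with distortion arbitrarily close to $1$.
\end{TB}

The proof in \cite{BLPP} gives distortion $2+\eps$, and a modification giving $1+\eps$ is indicated there. It combines a duality theorem for Lipschitz free spaces \cite{GPPR}, Kalton's decomposition of free spaces \cite{Kalton2004}, the isomorphic theory of $C(K)$ for countable $K$, and P.~Brooker's theorem on the Szlenk index of direct sums \cite{Brooker}. A second proof follows from the recent work of B.~Sar\i\ \cite{Sari}, who proved the stronger result that the whole integer grid of $c_0$ embeds into such a dual. He replaces the duality theorem by a construction of retractional bases in free spaces, and again applies the theorems of Kalton and Brooker.

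Our proof quotes none of these results. The point is that one does not need all Lipschitz functions on the graph. The additive functions $\n\mapsto\sum_{i\in\n}x(i)$, with $x\in c_0$, already determine the metric, and on $[\N]^{\le k}$ their Lipschitz norm is visibly equivalent to $\|x\|_\infty$. A small variation even gives an isometric embedding (Remark~\ref{RemIso}).

Several ingredients are borrowed. Iterated weak$^*$ limits along an ultrafilter come from \cite{Kalton2007}; related tree decompositions are in \cite{BLMS,LPP,JKS}. Splitting a tuple into its odd and even entries is done in the proof of \cite[Theorem 3.3]{BLPP}, and the telescoping in Section~\ref{SectionQp} is the usual source of lower $\ell_q$ estimates \cite{KOS}. Gluing embeddings of balls with slowly varying weights is a known device, see \cite{Ribe,Kalton2004,Baudier}. Lemma~\ref{LemmaSum} is a special case of \cite{Brooker}, which we prove directly by a tail argument in the spirit of \cite{HL}. The results of \cite{BLPP} on low distortion embeddings of $c_0$ and on weakly sequentially continuous maps are independent of the above and are not discussed here.

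\section{Preliminaries}\label{SectionPrel}

\subsection{Interlaced graphs and their embeddings}
For an infinite $\M\subset\N$, the symbols $[\M]^k$, $[\M]^{\le k}$ and $[\M]^{<\omega}$ stand for the subsets of $\M$ with exactly $k$, at most $k$, and finitely many elements. The last two include $\emptyset$. Sets are identified with increasing tuples. The \emph{interlaced metric} on $[\N]^{<\omega}$ is
\begin{equation}\label{EqMetric}
\dK(\n,\m)=\max\big\{\big||\n\cap S|-|\m\cap S|\big| : S\text{ a finite interval of }\N\big\}.
\end{equation}
On $[\N]^k$ it agrees with Kalton's original metric, namely the path metric of the graph in which distinct $\n,\m$ are joined when $n_1\le m_1\le\dots\le n_k\le m_k$ or vice versa \cite[Proposition 2.2]{LPP}. We work only with \eqref{EqMetric}. It shows that distinct sets are at distance at least $1$, that $\big||\n|-|\m|\big|\le\dK(\n,\m)$, and that $[\M]^k$ has diameter $k$. It also shows that $\dK(\n,\m)=1$ when $n_1<m_1<\dots<n_k<m_k$.

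The family $([\N]^k,\dK)_k$ \emph{equi-coarse Lipschitz embeds} into a Banach space $E$ if there are $\alpha,\beta>0$ and maps $f_k:[\N]^k\to E$ with
\begin{equation}\label{EqCL}
\alpha^{-1}\dK(\n,\m)-\beta\le\|f_k(\n)-f_k(\m)\|\le\alpha\,\dK(\n,\m)+\beta
\end{equation}
for all $k$ and all $\n,\m\in[\N]^k$. Each $f_k$ is then $(\alpha+\beta)$-Lipschitz.

\subsection{Szlenk index}
Let $K\subset X^*$ be weak$^*$ compact and $\eps>0$. The set $s_\eps(K)$ is what remains of $K$ after deleting all weak$^*$ open sets $V$ with $\diam(V\cap K)<\eps$. This operation preserves inclusions and commutes with translations. Its iterates $s_\eps^\xi(K)$ start from $s^0_\eps(K)=K$, with intersections taken at limit ordinals. Let $\Sz(X,\eps)$ be the first $\xi$ with $s_\eps^\xi(B_{X^*})=\emptyset$, or $\infty$ if there is none. The \emph{Szlenk index} is $\Sz(X)=\sup_{\eps>0}\Sz(X,\eps)$. By compactness, $\Sz(X)\le\omega$ forces every $\Sz(X,\eps)$ to be finite.

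\subsection{Asymptotic uniform convexity}
Let $q\in[1,\infty)$. The norm of $X^*$ is \emph{$q$-AUC$^*$} if there is $\gamma>0$ such that, for every unit vector $x\in X^*$ and every $t\in[0,1]$,
\[
\sup_E\ \inf_{e\in E,\ \|e\|=1}\|x+te\|\ge1+\gamma t^q,
\]
where $E$ runs over the weak$^*$ closed subspaces of finite codimension. In that case, every weak$^*$-null net $(u_i)$ with $\|u_i\|\to t\in[0,1]$ satisfies
\begin{equation}\label{EqAUC}
\liminf_i\|x+u_i\|\ge1+\gamma t^q.
\end{equation}
This is trivial for $t=0$. For $t>0$ and each $E$, we have $\dist(u_i,E)\to0$, so $\|u_i-te_i\|\to0$ for some unit vectors $e_i\in E$, and \eqref{EqAUC} follows.

\subsection{Lipschitz maps into a dual space}
Suppose that a weak$^*$ neighborhood $V(z)$ has been chosen for each $z\in B_{X^*}$. A \emph{$V$-chain with $r$ steps} is a sequence $z_0,\dots,z_r$ in $B_{X^*}$ such that $z_j\in V(z_{j-1})$ for $1\le j\le r$. Its \emph{length} is $\sum_{j=1}^r\|z_j-z_{j-1}\|$.

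\begin{lemma}\label{LemmaChain}
Assume that all $V$-chains with $2k$ steps have length at most $L$. Then, for every $1$-Lipschitz map $f:([\N]^k,\dK)\to X^*$, there is an infinite $\M\subset\N$ with $\diam f([\M]^k)\le2L$.
\end{lemma}

\begin{proof}
Fix a nonprincipal ultrafilter $\cU$ on $\N$. As $f$ is bounded, we can extend it to $[\N]^{\le k}$, by downward induction on $|\n|$, through $f(\n)=w^*\text{-}\lim_{t,\cU}f(\n,t)$. For $\m\in[\N]^{\le2k}$ put
\[
z(\m)=f(m_1,m_3,\dots)-f(m_2,m_4,\dots).
\]
Appending an entry to $\m$ affects only one of the two terms, so
\begin{equation}\label{EqLimit}
z(\m)=w^*\text{-}\lim_{t,\cU}z(\m,t)\qquad\text{if }|\m|<2k.
\end{equation}
If $|\m|=2k$, its odd and even parts are at distance $1$, so $z(\m)\in B_{X^*}$. By \eqref{EqLimit}, all values of $z$ lie in $B_{X^*}$.

Choose $l_1<l_2<\cdots$ inductively so that
\[
z(\m,l_i)\in V(z(\m))\qquad\text{for all }\m\subset\{l_1,\dots,l_{i-1}\}\text{ with }|\m|<2k.
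\]
This imposes finitely many conditions on $l_i$, and by \eqref{EqLimit} each of them holds on a member of $\cU$. Let $\M=\{l_1,l_3,l_5,\dots\}$.

Given $\n\in[\M]^k$, insert after each of its entries the next term of $(l_i)$. We get a $2k$-tuple $\m$ with odd part $\n$, and the points $z_j=z(m_1,\dots,m_j)$, $0\le j\le2k$, form a $V$-chain. Since
\[
z_{2i-1}-z_{2i-2}=f(n_1,\dots,n_i)-f(n_1,\dots,n_{i-1}),
\]
summing over $i\le k$ gives $\|f(\n)-f(\emptyset)\|\le L$.
\end{proof}

\section{Property \texorpdfstring{$\Q_p$}{Qp}}\label{SectionQp}

This section is not needed for the two that follow it.

\begin{definition}[\cite{BLPP}]
Let $p\in(1,\infty]$. A Banach space $E$ has \emph{property $\Q_p$} if, for some constant $C$ and all $k$, each Lipschitz map $f:([\N]^k,\dK)\to E$ satisfies $\diam f([\M]^k)\le C\,\Lip(f)\,k^{1/p}$ for some infinite $\M\subset\N$.
\end{definition}

\begin{theorem}\label{ThmQp}
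Let $p\in(1,\infty]$ and $q\in[1,\infty)$ be conjugate. Every dual space with an equivalent $q$-AUC$^*$ dual norm has property $\Q_p$.
\end{theorem}

\begin{proof}
Renorming does not affect property $\Q_p$, so let $X^*\ne\{0\}$ satisfy \eqref{EqAUC}. Fix $k$ and put $c=2^{1-q}\gamma$. We claim that each $z\in B_{X^*}$ has a weak$^*$ neighborhood $V(z)$ such that
\begin{equation}\label{EqGain}
c\|y-z\|^q\le\|y\|-\|z\|+\frac1{2k}\qquad\text{for all }y\in V(z)\cap B_{X^*}.
\end{equation}
Otherwise, \eqref{EqGain} fails along a net $(y_i)$ in $B_{X^*}$ which converges weak$^*$ to $z$. Put $u_i=(y_i-z)/2$ and pass to a subnet with $\|u_i\|\to t\in[0,1]$. Write $z=\|z\|x$ with $\|x\|=1$. Then
\[
\|x+u_i\|\le\|x-z\|+\frac{\|y_i\|+\|z\|}2=1+\frac{\|y_i\|-\|z\|}2<1+\gamma\|u_i\|^q-\frac1{4k},
\]
which contradicts \eqref{EqAUC}.

Summing \eqref{EqGain} along a $V$-chain with $2k$ steps gives $c\sum_j\|z_j-z_{j-1}\|^q\le2$. By H\"older's inequality, the chain has length at most $(2/c)^{1/q}(2k)^{1/p}$. Now apply Lemma~\ref{LemmaChain}.
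\end{proof}

\section{Concentration and the Szlenk index}

\begin{theorem}\label{ThmSzlenk}
Every Banach space $X$ such that $([\N]^k,\dK)_k$ equi-coarse Lipschitz embeds into $X^*$ satisfies $\Sz(X)>\omega$.
\end{theorem}

\begin{proof}
Suppose that $\Sz(X)\le\omega$. Fix $\eps>0$, let $K_i=s_\eps^i(B_{X^*})$, and take $N\in\N$ with $K_N=\emptyset$. Say that $z$ has \emph{rank} $i$ if $z\in K_i\setminus K_{i+1}$. For such a $z$, choose a weak$^*$ open set $V(z)\ni z$ with $\diam(V(z)\cap K_i)<\eps$. This set misses $K_{i+1}$.

Thus each step of a $V$-chain either keeps the rank and has norm less than $\eps$, or lowers the rank and has norm at most $2$. The rank drops fewer than $N$ times, so a chain with $2k$ steps has length at most $2k\eps+2N$.

Let $(f_k)$ satisfy \eqref{EqCL}. Since every $[\M]^k$ has diameter $k$, Lemma~\ref{LemmaChain} applied to $f_k/(\alpha+\beta)$ gives
\[
\alpha^{-1}k-\beta\le(\alpha+\beta)(4k\eps+4N)\qquad\text{for all }k.
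\]
Hence $\alpha^{-1}\le4(\alpha+\beta)\eps$, which is false for small $\eps$.
\end{proof}

\section{Optimality}

We view the indicator $\one_{\n}$ of a finite set as an element of $\ell_1=c_0^*$. For $k\in\N$, let $Y_k$ be $c_0$ with the norm
\[
\|x\|_{Y_k}=\sup\left\{\frac{|\langle\one_{\n}-\one_{\m},x\rangle|}{\dK(\n,\m)} : \n\ne\m\in[\N]^{\le k}\right\}.
\]
Then $\|x\|_\infty\le\|x\|_{Y_k}\le2k\|x\|_\infty$; for the first inequality, compare singletons with $\emptyset$. By \eqref{EqMetric}, $\|\one_S\|_{Y_k}\le1$ for every finite interval $S$. Therefore
\begin{equation}\label{EqIso}
\|\one_{\n}-\one_{\m}\|_{Y_k^*}=\dK(\n,\m)\qquad\text{for all }\n,\m\in[\N]^{\le k}.
\end{equation}
Indeed, ``$\le$'' is the definition of the norm, and ``$\ge$'' follows by testing on the vectors $\one_S$. Set
\[
Y=\Big(\sum_{k}Y_k\Big)_{c_0},\qquad\text{so that}\qquad Y^*=\Big(\sum_{k}Y_k^*\Big)_{\ell_1}.
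\]
The space $Y^*$ is separable, and by \eqref{EqIso} it already contains each $([\N]^k,\dK)$ isometrically. It remains to compute $\Sz(Y)$ and to glue these embeddings.

\begin{lemma}\label{LemmaSum}
If each $X_k$ is $c_0$ with an equivalent norm, then $X=(\sum_kX_k)_{c_0}$ satisfies $\Sz(X)\le\omega^2$.
\end{lemma}

\begin{proof}
After rescaling each norm, we may assume that $\|\cdot\|_{X_k^*}\le\|\cdot\|_{\ell_1}$. Fix $\delta>0$, and write $s=s_{7\delta}$ and $B_r=\{u\in X^*:\|u\|\le r\}$. It suffices to prove that
\begin{equation}\label{EqShrink}
s^\omega(B_r)\subset B_{r-\delta}\qquad\text{for all }r\ge0,
\end{equation}
since then $s^{\omega\cdot j}(B_1)=\emptyset$ for any integer $j>1/\delta$. Fix $N\in\N$ and let
\[
U=\Big\{u\in B_r:\sum_{k\le N}\|u_k\|_{X_k^*}>r-\delta\Big\},\qquad h(u)=\sum_{k\le N}\|u_k\|_{\ell_1}.
\]
The set $U$ is relatively weak$^*$ open in $B_r$, and $h$ is bounded on it. Each $u\in U$ has $\sum_{k>N}\|u_k\|_{X_k^*}<\delta$, so $\|v-u\|\le h(v-u)+2\delta$ for $u,v\in U$.

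Let $K\subset B_r$ be weak$^*$ compact and $u\in U\cap s(K)$. As $K$ is weak$^*$ metrizable, there are $v^i\in U\cap K$ converging weak$^*$ to $u$ with $\|v^i-u\|>3\delta$, and hence $h(v^i-u)>\delta$. Since $v^i\to u$ in each scalar coordinate, dominated convergence gives $h(v^i)-h(v^i-u)\to h(u)$. Therefore
\[
h(u)\le\sup_{U\cap K}h-\delta.
\]
So each derivation lowers the supremum of $h$ on what is left of $U$ by at least $\delta$. As $h\ge0$, we get $U\cap s^j(B_r)=\emptyset$ for some finite $j$. When $N$ varies, the sets $U$ cover $B_r\setminus B_{r-\delta}$, and \eqref{EqShrink} follows.
\end{proof}

\begin{theorem}\label{ThmOptimal}
There is a Banach space $Y$, with $Y^*$ separable and $\Sz(Y)=\omega^2$, such that $([\N]^{<\omega},\dK)$ Lipschitz embeds into $Y^*$ with distortion arbitrarily close to $1$.
\end{theorem}

\begin{proof}
Let $Y$ be as above and fix $\theta>0$. For $a\in\N$, let $\mu_a$ be the probability on $\N$ with $\mu_a([k,\infty))=(a/k)^\theta$ for all $k\ge a$. It is carried by $[a,\infty)$. Define $F:[\N]^{<\omega}\to Y^*$ by $F(\emptyset)=0$ and
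\[
F(\n)=\big(\mu_{|\n|}(k)\,\one_{\n}\big)_{k\in\N}.
\]
We claim that
\[
\dK(\n,\m)\le\|F(\n)-F(\m)\|\le(1+2\theta)\,\dK(\n,\m).
\]

For a finite interval $S$, the vector $(\one_S,\dots,\one_S,0,0,\dots)$ with $N$ copies of $\one_S$ lies in $B_Y$. The value of $F(\n)$ on it tends to $|\n\cap S|$ as $N\to\infty$. With \eqref{EqMetric}, this gives the lower estimate.

For the upper estimate, let $a=|\n|\le b=|\m|$. If $a=0$, then $\|F(\m)\|\le b=\dK(\emptyset,\m)$. Let $a\ge1$. The probability $\mu_b$ vanishes below $b$ and dominates $\mu_a$ from $b$ on, so
\[
\sum_k|\mu_b(k)-\mu_a(k)|=2\big(1-(a/b)^\theta\big)\le2\theta\log\frac ba\le2\theta\,\frac{b-a}a.
\]
The $k$-th coordinate of $F(\m)-F(\n)$ is
\[
\mu_b(k)(\one_{\m}-\one_{\n})+(\mu_b(k)-\mu_a(k))\one_{\n}.
\]
Using \eqref{EqIso} for $k\ge b$, and $\|\one_{\n}\|_{Y_k^*}\le a$ for all $k$, we obtain
\[
\|F(\m)-F(\n)\|\le\dK(\n,\m)+2\theta(b-a)\le(1+2\theta)\,\dK(\n,\m).
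\]

Finally, $\omega<\Sz(Y)\le\omega^2$ by Theorem~\ref{ThmSzlenk} and Lemma~\ref{LemmaSum}. No Szlenk index lies strictly between these ordinals; we recall the standard argument (see \cite{Lancien}). Write $B=B_{Y^*}$ and pick $\eps>0$ and $u\in s_\eps^\omega(B)$. For $j\in\N$ and $v\in(j-1)B$ we have $v+B\subset jB$, so $u+(j-1)B\subset s_\eps^\omega(jB)$. By induction, $ju\in s_\eps^{\omega\cdot j}(jB)$. After rescaling, $\Sz(Y,\eps/j)>\omega\cdot j$ for every $j$. Hence $\Sz(Y)=\omega^2$.
\end{proof}

\begin{remark}\label{RemIso}
At the price of changing the space, the embedding can be made isometric. Let $Z$ consist of those $x=(x_k)\in Y$ with $k\|x_{k+1}-x_k\|_\infty\to0$, normed by
\[
\|x\|_Z=\|x\|_Y+\sup_kk\|x_{k+1}-x_k\|_\infty.
\]
Define $G:[\N]^{<\omega}\to Z^*$ by $G(\emptyset)=0$ and $\langle G(\n),x\rangle=\langle\one_{\n},x_{|\n|}\rangle$. For $1\le a=|\n|\le b=|\m|$,
\[
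|\langle G(\m)-G(\n),x\rangle|\le\|x_b\|_{Y_b}\dK(\n,\m)+a\sum_{k=a}^{b-1}\|x_{k+1}-x_k\|_\infty\le\|x\|_Z\,\dK(\n,\m).
\]
For $a=0<b$, the same bound holds without the sum. Conversely, for a finite interval $S$ and $\theta>0$, the vector $x=(\min\{1,(b/k)^\theta\}\one_S)_k$ belongs to $Z$ and has norm at most $1+\theta$. The value of $G(\m)-G(\n)$ on it is $|\m\cap S|-|\n\cap S|$. Letting $\theta\to0$ shows that $G$ is an isometry.

The map $x\mapsto\big(x,(k(x_{k+1}-x_k))_k\big)$ identifies $Z$ with a closed subspace of $Y\oplus c_0(c_0)$, so $Z^*$ is separable. The Szlenk index is an isomorphic invariant and does not increase on passing to subspaces \cite{Lancien}. Thus Lemma~\ref{LemmaSum} gives $\Sz(Z)\le\omega^2$, and equality follows as it did for $Y$.
\end{remark}

\end{document}
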